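# Euclidean recurrence plot quantification of circular and spiral patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the generalized recurrence plot, the determinism measures how regular a spatial pattern is. Riedl, Marwan and Kurths raised its value on circular patterns by admitting the eight symmetries of the square grid. We prove that this works only at coarse thresholds. On their circular test pattern, $K$ of these mappings give the large-window value $\kappa K\epsilon+O(\epsilon^2)$, where $\kappa\approx0.43$ and $\epsilon$ is the threshold. On Ginzburg–Landau spirals, every finite set of mappings fails as the tolerance shrinks. We introduce a Euclidean determinism that tends to one on both patterns, and we determine all patterns on which it attains one. For continuous fields in any dimension and any patch size, this happens exactly when every recurrence of a state comes from a global symmetry. In the plane this singles out stripes, concentric circles and, for complex fields, spirals. A corresponding theorem holds for large windows. All results are analytical.

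## 1 Introduction

Stripes, targets and spirals occur in fluids, chemical reactions and living tissue, and a loss of their order often signals a new dynamical regime. Recurrence plots [1,2] quantify order by the determinism, the share of recurrences that extend to a neighbourhood. For spatial data one can use the spatial recurrence plot [3], the generalized recurrence plot (GRP) [4], or its isotropic approximation [5].

A fully regular pattern should have determinism one. Riedl, Marwan and Kurths [6] observed that concentric circles reach only 0.23, because the GRP compares patches by translation alone. Adding quarter turns raised the value to 0.91, and adding reflections raised it to 0.94. Two questions remain. Can a measure reach one on circles and spirals at fine resolution? And what does the value one say about a pattern?

We answer both. We define a determinism based on all Euclidean motions and characterize the fields on which it attains one (Sec. 2). We then show that it tends to one on the circles of [6] and on spiral waves, while the measure of [6] vanishes with the threshold (Sec. 3).

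Several ingredients have precedents. Patches are matched under arbitrary rotations in image denoising [7]. A second threshold for the neighbourhood appears in the iso-directional recurrence plot [8], and determinism is treated as a conditional probability in [9]. Marti and Leonel [10] recently used recurrences to search numerically for discrete state-space symmetries of time series. Our main proof uses the stabilizer chains of Singer [11] and Delone et al. [12]; see also [13]. Those works concern structures that look alike at all their points, whereas a field has a continuum of inequivalent level sets.

## 2 Method

### 2.1 Generalized recurrence plot (GRP)

Let $f:\mathbb R^D\to\mathbb R^m$ be a field, observed in a cubic window of side $N$. The *sites* are either the points of the unit grid in the window or, in the continuum description, all its points. Grid data are extended by multilinear interpolation. $X$ and $Y$ denote independent, uniformly chosen sites.

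Some states may be physically equivalent. We describe this by a closed group $H\subset O(m)$ in which only the identity fixes a non-zero vector. The usual GRP has $H=\{1\}$, which is our default. For a complex amplitude with arbitrary phase, $H=U(1)$. The GRP is

$$R_{xy}=1\iff \min_{h\in H}|f(y)-hf(x)|<\epsilon ,\tag{1}$$

and the recurrence rate is $RR=P(R_{XY}=1)$. If the range of $f$ is covered by $n_\epsilon$ sets of diameter less than $\epsilon$, the Cauchy–Schwarz inequality gives

$$RR\ge 1/n_\epsilon .\tag{2}$$

### 2.2 Structures of the GRP

For $D=2$, let $\mathcal M$ be a non-empty subset of the eight symmetries of the square. The structures of [6], with minimal size two, are as follows. A recurrence $(x,y)$ lies in a structure if there are an $M\in\mathcal M$ and a $2\times2$ block $Q$ of grid offsets, with $0\in Q$, such that

$$R_{x+z,\,y+Mz}=1\quad\text{for all }z\in Q.\tag{3}$$

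Let $\Delta_{\mathcal M}(\epsilon)$ be the fraction of recurrences with this property. The cumulative count of [6] credits a recurrence at most once, and only if (3) holds. It is therefore at most $\Delta_{\mathcal M}$, up to border terms that vanish as $N\to\infty$.

Two points on a circle are generally related by an angle that is not a multiple of $90^\circ$. We therefore fix a radius $\rho>0$ and a closed group $G\subset O(D)$, and define the patch distance

$$d(x,y)=\min_{g\in G,\,h\in H}\ \max_{|z|\le\rho}|f(y+gz)-hf(x+z)|.\tag{4}$$

### 2.3 Euclidean quantification of the recurrence structures

For a tolerance $\eta>0$ we put

$$\Delta_G(\epsilon,\eta)=P\big(d(X,Y)\le\eta\ \big|\ R_{XY}=1\big).\tag{5}$$

The *Euclidean determinism* $\Delta_E$ is the case $G=O(D)$. The tolerance is kept separate from $\epsilon$ because a small shift changes the states more on a steep flank than near a crest, even for perfect stripes.

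The measure is stable. If interpolation and noise change $f$ by at most $\delta$, the distances in (1) and (4) change by at most $2\delta$. Hence $\Delta_G(\epsilon+2\delta,\eta)=1$ for the exact field implies $\Delta_G(\epsilon,\eta+2\delta)=1$ for the data.

It is also cheap to estimate. Take a planar scalar field with Lipschitz constant $L$. Equally spaced rotations and their products with one reflection,

$$K=2\lceil\pi\rho L/\delta\rceil\tag{6}$$

mappings in all, give $d$ up to an error $\delta$. After the $n$ grid values are sorted, the recurrent partners of each site form an interval of the list. One can then sample recurrences uniformly, much as one samples recurrence microstates [14]. By Hoeffding's inequality, $J$ samples estimate (5) within $t$ with probability at least $1-2e^{-2Jt^2}$. The cost is $O(n\log n)$ plus $J$ patch comparisons, and the $n^2$ entries of the GRP are never formed.

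### 2.4 Patterns with determinism one

In this subsection the sites form a continuum. A *motion* is a pair $\sigma=(\gamma,h)$ with $\gamma z=gz+t$, $g\in G$, $t\in\mathbb R^D$ and $h\in H$. We write $\sigma x$ for $\gamma x$. The motion *carries $u$ to $v$ on a set $U$* if

$$v(\gamma z)=h\,u(z)\quad\text{for all }z\in U.$$

A *symmetry* of $f$ carries $f$ to itself on all of $\mathbb R^D$. We call $f$ *regular* if, whenever $f(y)\in Hf(x)$, some symmetry takes $x$ to $y$.

**Theorem 1.** *Let $f:\mathbb R^D\to\mathbb R^m$ be continuous and $\rho>0$. The following are equivalent.*

*(a) For every window and every $\eta>0$ there is an $\epsilon>0$ with $\Delta_G(\epsilon,\eta)=1$.*

*(b) The field $f$ is regular.*

Statement (b) does not involve $\rho$. Thus agreement on arbitrarily small patches forces global symmetry, with no smoothness assumption.

Some ordered patterns are regular only asymptotically. In a target with a periodic profile, for example, equal states lie on rings of different curvature. To treat such cases, let $f_n$ be uniformly bounded, equicontinuous fields, observed in windows with $N_n\to\infty$. The fields may all be the same.

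The randomly centred fields $f_n(X+\cdot)$ lie in a space that is compact under locally uniform convergence. Passing to a subsequence, we assume that their laws converge to a law $\mu$. We call the members of its support $\Omega$ the *local limits*. A fixed shift changes the distribution of $X$ by $o(1)$ in total variation, so $\mu$ and $\Omega$ are translation invariant.

**Theorem 2.** *The following are equivalent.*

*(a) For every $\eta>0$ there is an $\epsilon>0$ such that $\Delta_G(\epsilon,\eta)\to1$ as $n\to\infty$.*

*(b) Whenever $u,v\in\Omega$ and $v(y)\in Hu(x)$, some motion takes $x$ to $y$ and carries $u$ to $v$ on all of $\mathbb R^D$.*

In particular, (a) forces every local limit to be regular. Both theorems are proved in App. A.

## 3 Application to different spatial patterns

From now on $D=2$.

### 3.1 Regular patterns and noise

We first make the two theorems explicit (App. B). Call a profile $F:\mathbb R\to\mathbb R$ a *simple wave* if it is periodic, even about some point, and strictly monotone on the half period that follows this point.

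**Corollary.** *Let $G=O(2)$.*

*(i) The non-constant regular scalar fields are exactly the following:*

- *circles $F(|x-x_0|)$ with $F$ strictly monotone;*
- *stripes $F(e\cdot x)$, $|e|=1$, where $F$ is strictly monotone, or even about a point and strictly monotone on either side of it, or a simple wave.*

*For a finite group $G$, only stripes can occur.*

*(ii) For scalar fields, Theorem 2(a) holds exactly when every local limit is constant or a stripe pattern with a simple wave profile, and any two local limits that share a value are congruent.*

*(iii) For $H=U(1)$, every regular complex field has the form $e^{i\omega x_2}F(x_1)$ or $e^{in\theta}F(r)$, $n\in\mathbb Z$, in suitable Cartesian or polar coordinates. The second form is regular whenever $|F|$ is strictly monotone.*

For smooth fields, the shapes in (i) are those of Segre's classification of isoparametric functions (see [15]). Doubly periodic patterns need vector states, just as a time series needs an embedding: $(\cos x_1,\cos x_2)$ is regular, but $\cos x_1+\cos x_2$ is not.

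Next we take the pattern CIRCLE of [6]. It is $f(x)=|x|\bmod 5$ on an $N\times N$ grid centred at the origin. Its values can be compared as real numbers, or as phases modulo 5. In the second case they are also interpolated as phases.

**Theorem 3.** *For CIRCLE, with either way of comparing values,*

$$\lim_{N\to\infty}\Delta_{\mathcal M}(\epsilon)=\kappa\,|\mathcal M|\,\epsilon+O(\epsilon^2)\qquad(\epsilon\to0),\tag{7}$$

*where*

$$\kappa=\frac14\int_0^1(1+t^2)^{3/2}\Big(\frac4{1+t}-\frac2{1+2t}-\frac12\Big)dt\approx0.43 .\tag{8}$$

*With values treated as phases, for every $\epsilon>0$ and $\rho>0$,*

$$\lim_{N\to\infty}\Delta_E(\epsilon,\epsilon)=1.\tag{9}$$

The proof is in App. C. Equation (9) holds on the grid and with a single threshold. Equation (7) shows that the quarter turns gain only a factor four at fine resolution. The reflections, which appeared redundant in [6], gain another factor two.

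The recurrence rate 0.19 reported in [6] corresponds to $\epsilon=0.5$ in a large window. There the leading term of (7) is 0.22 for one mapping and 0.87 for the four rotations, close to the reported 0.23 and 0.91. This is only a consistency check, since that threshold is not small and $N$ was 30.

Admitting all rotations does not make noise look ordered. Let the grid values be independent and uniform on $[0,1]$, and take $\rho=\sqrt2$. The interpolant has $L\le\sqrt2$. If $d(x,y)\le\eta$, then by (6) one of $2\lceil2\pi/\eta\rceil$ fixed mappings matches all eight neighbours of $x$ within $2\eta$. For distant sites, these eight values are independent of $f(x)$ and of the patch at $y$. Hence

$$P\big(d(x,y)\le\eta\mid R_{xy}=1\big)\le2\lceil2\pi/\eta\rceil(4\eta)^8 .\tag{10}$$

Because the dependence has finite range, $\Delta_E$ converges in probability to the left side as $N\to\infty$. For $\epsilon=\eta=0.05$, where $RR\approx0.1$, the bound is below $10^{-3}$. The smaller blocks of [6] gave 0.10 to 0.15 at this recurrence rate.

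### 3.2 Complex Ginzburg–Landau equation

A snapshot of a spiral wave of the complex Ginzburg–Landau equation [16] is a smooth field

$$A=a(r)\,e^{i(n\theta+\psi(r))},\qquad a(r)\to a_\infty>0,\quad\psi'(r)\to k\ne0\quad(r\to\infty).\tag{11}$$

Such solutions, with increasing amplitude, are constructed in [17] for small twist. We use only the form (11), and we centre the window at the core.

If $a$ is strictly increasing, the Corollary and Theorem 1 apply with $H=U(1)$. For every window and every $\eta$, we then have $\Delta_E=1$ exactly once $\epsilon$ is small enough. In [6], however, only the real part is observed. This case can be settled too.

**Theorem 4.** *Let $f=\operatorname{Re}A$, with $A$ as in (11).*

*(i) If $\eta>\sqrt{2a_\infty\epsilon}$, then $\Delta_E(\epsilon,\eta)=1-O(N^{-2})$.*

*(ii) If $G$ in (4) is replaced by any set of $K$ orthogonal matrices, then $\limsup_{N\to\infty}\Delta_G(\epsilon,\eta)\le CK\eta$ for every $\epsilon$.*

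*(iii) The measure of [6] satisfies $\limsup_{N\to\infty}\Delta_{\mathcal M}(\epsilon)\le C\epsilon^{1/4}$.*

*The constants $C$ depend only on $a_\infty$, $k$ and $\rho$.*

The proof is in App. D. Part (ii) shows that the second threshold does not rescue a finite set of mappings. Together with (i) and (6), it shows that a number of mappings of order $1/\eta$ is both necessary and sufficient.

Part (i) comes from an inequality that also applies to frozen states with many spirals. Suppose that at all but a fraction $\beta$ of the sites, the patch is within $\delta$ of some plane wave $a_\infty\cos(\phi+k\,e\cdot z)$. Then

$$\Delta_E(\epsilon,\eta)\ge1-\frac{2\beta}{RR}\qquad\text{if}\quad\eta\ge2\delta+\sqrt{2a_\infty(\epsilon+2\delta)}.\tag{12}$$

Here $\beta$ accounts for cores and domain walls, and $\delta$ includes interpolation error and bounded noise.

Disordered fields behave differently. Suppose that a turbulent snapshot is modelled by a bounded, equicontinuous, stationary and mixing scalar field of positive variance. By the ergodic theorem, $\mu$ is its law. If Theorem 2(a) held, the Corollary and ergodicity would make the field almost surely constant along one fixed direction. This contradicts mixing. Such a field therefore stays below one at some tolerance $\eta$, however $\epsilon$ is chosen.

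## 4 Conclusion

The extension of the GRP in [6] multiplies the fine-scale determinism of circles by a constant, but that determinism still tends to zero with the threshold. The Euclidean determinism tends to one on the same pattern and on the real part of a spiral wave. The value one also has an exact meaning: every recurrence of a state is produced by a global symmetry, either of the field or of its local limits. This holds in every dimension and for every patch radius.

Some points remain open. Theorems 1 and 2 concern the continuum description, and they give no rate for how close a field is to a regular one when $\Delta_E$ is slightly below one. We have run no simulations, so the parameter scan of [6] has yet to be repeated with $\Delta_E$. Finally, centred patches are stricter than the blocks (3) on piecewise linear scalar patterns. To retain the values of [6] there, one can append the test $d\le\eta$ to the cumulative count, which preserves all our lower bounds.

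## Appendix A: From local recurrence to global symmetry

Let $B(x,r)$ denote the closed ball. We consider a family $\Omega$ of continuous fields with the following property.

**(P)** If $u,v\in\Omega$ and $v(y)\in Hu(x)$, then some motion takes $x$ to $y$ and carries $u$ to $v$ on $B(x,\rho)$.

**Proposition.** *Under (P), a motion that carries $u\in\Omega$ to $v\in\Omega$ on a non-empty open set does so everywhere.*

The proof has two ingredients. Near each point, the level sets are orbits of a group. Group orbits, in turn, are real-analytic objects, which allows continuation although the fields are only continuous.

**Lemma 1.** *Assume (P), and let $u\in\Omega$ and $x\in\mathbb R^D$. There are a radius $r_0\in(0,\rho)$ and a closed group $\Gamma$ of motions such that:*

*(i) every element of $\Gamma$ carries $u$ to itself on $B(x,r_0)$;*

*(ii) if $z,z'\in B(x,r_0)$ and $u(z')\in Hu(z)$, then $z'=\sigma z$ for some $\sigma\in\Gamma$.*

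*Proof.* Let $S_r(y)$ be the group of motions that fix $y$ and carry $u$ to itself on $B(y,r)$. It is a compact Lie group and decreases as $r$ grows. A proper closed subgroup of a compact Lie group has lower dimension or fewer components, so descending chains terminate. Hence $S_r(x)=S_{r'}(x)$ for some $0<r<r'<\rho$.

Let $Z=\{y:u(y)\in Hu(x)\}$, a closed set. For $y\in Z$, the motion provided by (P) conjugates these two groups to $S_r(y)$ and $S_{r'}(y)$, which are therefore equal.

Suppose that $y\in Z$ and that $\sigma$ carries $u$ to itself on $B(y,r)$. By (P), some $\tau$ with $\tau y=\sigma y$ does so on $B(y,\rho)$. Then $\tau^{-1}\sigma\in S_r(y)=S_{r'}(y)$. Thus $\sigma$ carries $u$ to itself on the larger ball $B(y,r')$.

Put $s=r'-r$. Let $Z_0$ consist of the points joined to $x$ by a finite chain in $Z$ with steps of length at most $s$. This set is closed. Since $B(y',r)\subset B(y,r')$ for $|y'-y|\le s$, the extension just proved propagates along chains:

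(∗) A motion that carries $u$ to itself on $B(y,r)$ for one $y\in Z_0$ does so on $B(y',r')$ for all $y'\in Z_0$.

In particular, such a motion maps chains in $Z_0$ to chains in $Z$.

Let $\Gamma$ be the set of motions $\sigma$ that carry $u$ to itself on $B(x,r)$ and satisfy $\sigma x\in Z_0$. It is closed. By (∗), its elements map $Z_0$ into itself, and it is closed under products. For $\sigma\in\Gamma$, the inverse carries $u$ to itself on $B(\sigma x,r)$, so (∗) applies to it as well. It maps a chain from $\sigma x$ to $x$ onto a chain from $x$ to $\sigma^{-1}x$. Hence $\sigma^{-1}\in\Gamma$, and $\Gamma$ is a group.

Take $r_0=s/2$. Then (i) follows from (∗). For (ii), property (P) gives a $\sigma$ with $\sigma z=z'$ that carries $u$ to itself on $B(z,\rho)\supset B(x,r)$. Then $\sigma x\in Z$, and

$$|\sigma x-x|\le|\sigma x-\sigma z|+|z'-x|\le s.$$

So $\sigma\in\Gamma$. ∎

**Lemma 2.** *Let $\Gamma$ be a closed group of isometries of $\mathbb R^q$, and let $\pi$ be an isometry. If $\pi p\in\Gamma p$ for all $p$ in a non-empty open set, then this holds for all $p$.*

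*Proof.* Fix $w\in\mathbb R^q$ and a left Haar measure on $\Gamma$. For $t\ge1$ set

$$I_t(p)=\int_\Gamma e^{-t|p-\gamma w|^2}\,d\gamma .$$

The elements that send $w$ into a given unit ball lie in a left translate of the compact set $\{\gamma:|\gamma w-w|\le2\}$. Their measure is thus bounded independently of the ball. The integral therefore converges locally uniformly, also when the quadratic form is continued to complex $p$. So $I_t$ is real-analytic, and it is $\Gamma$-invariant by construction.

The function $I_t\circ\pi-I_t$ vanishes on an open set, hence everywhere. Suppose that $\pi w$ has distance $b>0$ from the closed orbit $\Gamma w$. Then

$$I_t(\pi w)\le e^{-(t-1)b^2}I_1(\pi w),\qquad I_t(w)\ge c\,e^{-tb^2/4},$$

where $c>0$ is the measure of $\{\gamma:|\gamma w-w|<b/2\}$. For large $t$ this contradicts $I_t(\pi w)=I_t(w)$. Since $w$ was arbitrary, the lemma follows. ∎

*Proof of the Proposition.* Suppose first that $u$ vanishes on a non-empty open set. By (P), the zero sets of $u$ and $v$ are then open as well as closed. Both are non-empty, so $u=v=0$ and the claim is trivial. We exclude this case.

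Let $\sigma$ be the given motion, and let $U$ be the largest open set on which it carries $u$ to $v$. It suffices to show that $U$ is closed.

Take $x\in\overline U$. By continuity, $v(\sigma x)\in Hu(x)$. By (P), some $\tau$ with $\tau x=\sigma x$ carries $u$ to $v$ on $B(x,\rho)$. Take $r_0$ and $\Gamma$ from Lemma 1. The motion $\pi=\tau^{-1}\sigma=(\gamma,h)$ fixes $x$ and carries $u$ to itself on $U\cap B(x,r_0)$. This set contains a non-empty open set $V$ on which $u$ has no zero.

For $z\in V$, Lemma 1(ii) gives $(\gamma_z,h_z)\in\Gamma$ with $\gamma_zz=\gamma z$. By Lemma 1(i),

$$h_zu(z)=u(\gamma z)=hu(z).$$

Since $u(z)\ne0$, our assumption on $H$ gives $h_z=h$.

Now let a motion act on $\mathbb R^D\times\mathbb R^m$ by $(z,a)\mapsto(\gamma z,ha)$. We have shown that $\pi$ maps every point of $V\times\mathbb R^m$ into its own $\Gamma$-orbit. By Lemma 2, it does so at every point.

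Apply this to $(z,u(z))$ with $z\in B(x,r_0)$. There is $(\gamma',h')\in\Gamma$ with $\gamma'z=\gamma z$ and $h'u(z)=hu(z)$. Lemma 1(i) gives

$$u(\gamma z)=u(\gamma'z)=h'u(z)=hu(z).$$

So $\pi$ carries $u$ to itself on $B(x,r_0)$, and $\sigma=\tau\pi$ carries $u$ to $v$ there. Hence $x\in U$. ∎

*Proof of Theorem 1.* The state distance in (1) and the patch distance $d$ are continuous in $(x,y)$. Under (b), $d$ vanishes wherever the state distance does. Compactness of the window gives (a).

Conversely, suppose that $f(y)\in Hf(x)$ and $d(x,y)>0$. Choose $\eta<d(x,y)$ and a window containing both points in its interior. For every $\epsilon$, the recurrent pairs with $d>\eta$ contain a neighbourhood of $(x,y)$, so (a) fails. Thus (a) implies (P) for $\Omega=\{f\}$, and the Proposition gives (b). ∎

*Proof of Theorem 2.* For two fields $u,v$, let $d_0(u,v)$ and $d(u,v)$ be the state and patch distances at the origin. Both are continuous. Let $\mu_n$ be the law of $f_n(X+\cdot)$.

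Assume (b) and fix $\eta$. By compactness there is an $\epsilon$ such that the closed set $\{d_0\le\epsilon,\ d\ge\eta\}$ misses $\Omega\times\Omega$. Its $\mu_n\otimes\mu_n$-measure then tends to zero. With (2), this gives (a).

Conversely, suppose that $d_0(u,v)=0$ and $d(u,v)>\eta>0$ for some $u,v\in\Omega$. For every $\epsilon$, the open set $\{d_0<\epsilon,\ d>\eta\}$ has positive $\mu\otimes\mu$-measure. Its $\mu_n\otimes\mu_n$-measure stays bounded away from zero, so (a) fails. Thus (a) and the translation invariance of $\Omega$ imply (P). The Proposition gives (b). ∎

## Appendix B: Regular patterns in the plane

A continuous real function on the plane has an uncountable level set, because the complement of a countable set is connected. Apply this to a regular scalar field $f$, or to $|f|$ in the complex case. The level sets are orbits of the closed symmetry group, so this group is not discrete. It therefore contains a non-trivial one-parameter subgroup.

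For $f\not\equiv0$, this subgroup acts non-trivially on the plane. It acts by translations along a line or by rotations about a point, and for finite $G$ only translations are possible.

*Part (iii).* The subgroup multiplies the states by $e^{i\omega t}$, which gives the two stated forms. For rotations, $\omega$ is an integer by periodicity. If $|F|$ is strictly monotone, two states of equal modulus lie on one circle. A rotation with the matching phase factor relates them.

*Part (i).* Let $f=F(|x-x_0|)$ be non-constant. Every symmetry fixes $x_0$, since a function that is radial about two centres is constant. Regularity then means that $F$ is injective.

Now let $f=F(e\cdot x)$ be non-constant. Every symmetry preserves the direction of the stripes. Regularity then means that the level sets of $F$ are the orbits of its symmetry group on the line, which is discrete. Such a group is trivial, or is generated by one reflection, by two reflections, or by one translation. The last case is impossible, because no continuous real function on a circle is injective. The other three give the listed profiles. Conversely, all listed fields are regular.

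*Part (ii).* Sufficiency follows from (i) and Theorem 2. For necessity, assume Theorem 2(b), and let $u\in\Omega$ be neither constant nor a simple wave pattern. Choose a non-degenerate compact interval $J$ in the interior of its range. By (i), $u^{-1}(J)$ is an annulus or consists of at most two strips, so it has density zero.

Each $v\in\Omega$ either misses $J$ or is congruent to $u$. Averaging over large squares and using the invariance of $\mu$ gives $\mu\{v:v(0)\in J\}=0$. But this set is a neighbourhood of a translate of $u$, which lies in the support. This is a contradiction. ∎

## Appendix C: The pattern CIRCLE

Write $e(\theta)=(\cos\theta,\sin\theta)$. The polar angle of a uniform point in a centred square has the density

$$w(\theta)=\frac1{8\max(\cos^2\theta,\sin^2\theta)}\le\frac14 .$$

**Lemma 3.** *Let $\Phi$ be a phase modulo $p$, and let $k\neq0$. Suppose that*

$$\Phi(x+z)-\Phi(x)-k\,e(\theta(x))\cdot z\to0\pmod p$$

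*as $|x|\to\infty$, uniformly for bounded $z$. Then $(\Phi(X),\theta(X))$ converges in law, as $N\to\infty$, to a uniform phase and an independent angle with density $w$.*

*Proof.* The claim for the angle follows from Riemann sums. For an integer $j\ne0$ and a continuous periodic function $\chi$, put $T=E[\chi(\theta(X))e^{2\pi ij\Phi(X)/p}]$. Shifting $X$ by a fixed grid vector $(l,0)$ changes $T$ by $o(1)$. Averaging over $0\le l<l_0$ gives

$$\limsup_{N\to\infty}|T|\le\max|\chi|\int\Big|\frac1{l_0}\sum_{l=0}^{l_0-1}e^{2\pi ijkl\cos\theta/p}\Big|\,w(\theta)\,d\theta .$$

As $l_0\to\infty$, the integrand tends to zero except at finitely many angles. Hence $T\to0$, which proves the lemma. ∎

*Proof of (7).* By Lemma 3, the two patches converge in law to

$$\phi+e(\theta)\cdot z\quad\text{and}\quad\phi'+e(\theta')\cdot z\pmod5,$$

with four independent parameters. The boundary of the event (3) has probability zero. The limit of $\Delta_{\mathcal M}$ therefore exists and can be computed in this model.

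We first compare values as phases. Given a recurrence, $\xi=\phi'-\phi$ is uniform on $(-\epsilon,\epsilon)$. Fix $M$ and write $M^Te(\theta')=e(\theta+\alpha)$. Since $w$ has the symmetry of the square, $\alpha$ has conditional density $w(\theta+\alpha)$.

Put $v=e(\theta+\alpha)-e(\theta)$. On a block we have $|z\cdot v|\le2\sqrt2$, so no wrapping occurs for $\epsilon<1$. Condition (3) becomes

$$|\xi+z\cdot v|<\epsilon\quad\text{for all }z\in Q.$$

This forces $\alpha=O(\epsilon)$. Replacing $v$ by $\alpha e(\theta)^\perp$ and $w(\theta+\alpha)$ by $w(\theta)$ then changes the probability by $O(\epsilon^2)$.

By symmetry take $0\le\theta\le\pi/4$ and $\alpha>0$, which costs a factor 16. Put $s=\sin\theta$ and $c=\cos\theta$. On the four blocks, the numbers $z\cdot e^\perp$ span the intervals $[-b,\,s+c-b]$ with $b\in\{0,s,c,s+c\}$. So the admissible $\xi$ form four intervals, each of length $\ell=2\epsilon-\alpha(s+c)$. Their left ends are successively $\alpha s$, $\alpha(c-s)$ and $\alpha s$ apart. Their union has length

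$$\ell+2\min(\ell,\alpha s)+\min\big(\ell,\alpha(c-s)\big).$$

Integration over $0<\alpha<2\epsilon/(s+c)$ gives $2\epsilon^2 I(\theta)$, where

$$I(\theta)=\frac1{s+c}\Big(1+\frac{2s}{2s+c}+\frac{c-s}{2c}\Big).$$

Dividing by $2\epsilon$, the conditional probability for one mapping is

$$16\,\epsilon\int_0^{\pi/4}w(\theta)^2I(\theta)\,d\theta+O(\epsilon^2).$$

The substitution $t=\tan\theta$ turns this into $\kappa\epsilon+O(\epsilon^2)$.

Two different mappings can both succeed only if $\theta'$ is within $O(\epsilon)$ of a mirror axis of the square. Since also $\alpha=O(\epsilon)$, such overlaps have probability $O(\epsilon^2)$. Summing over $\mathcal M$ gives (7).

Comparing values as real numbers makes a difference only if one of the nine values $\phi+e\cdot z$, $z\in\{-1,0,1\}^2$, is within $\epsilon$ of a multiple of 5. Given $\xi,\theta,\theta'$, this has probability $O(\epsilon)$. The numerator and the denominator of $\Delta_{\mathcal M}$ thus change by relative amounts $O(\epsilon)$, and (7) persists. ∎

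*Proof of (9).* The radii at the corners of a grid cell differ by at most $\sqrt2<5/2$. The interpolated phase is therefore the bilinear interpolant of $|x|$, taken modulo 5.

The second derivatives of $|x|$ are $O(1/|x|)$. So the interpolated patch at $x$ is within $O(1/|x|)$ of $f(x)+e(\theta(x))\cdot z$. Rotating one radial direction onto the other gives, for large $|x|$ and $|y|$,

$$d(x,y)\le\operatorname{dist}\big(f(x),f(y)\big)+\frac{C}{\min(|x|,|y|)} .$$

The last term tends to zero in probability. By Lemma 3, the first term has a continuous limiting distribution. Hence the probability of a recurrence with $d>\epsilon$ tends to zero, and (2) gives (9). ∎

## Appendix D: Spiral waves

We write $a$ for $a_\infty$.

*Proof of (12) and Theorem 4(i).* Consider a recurrence whose two patches are within $\delta$ of plane waves with phases $\phi$ and $\phi'$. Replacing $(\phi,e)$ by $(-\phi,-e)$ where necessary, we may take both phases in $[0,\pi]$. Then

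$$2a\sin^2\frac{\phi-\phi'}2\le a|\cos\phi-\cos\phi'|\le\epsilon+2\delta .$$

After one wave direction is rotated onto the other, the two waves differ by at most

$$2a\Big|\sin\frac{\phi-\phi'}2\Big|\le\sqrt{2a(\epsilon+2\delta)}.$$

So $d\le\eta$. Pairs containing an exceptional site have probability at most $2\beta$, which proves (12).

For (11) and any $\delta>0$, the exceptional sites lie in a fixed disc, so $\beta=O(N^{-2})$. Choose $\delta$ small enough for the condition in (12) and use (2). ∎

*Proof of Theorem 4(ii) and (iii).* Apply Lemma 3 to $\Phi=n\theta+\psi$. In the limit, the two patches are independent plane waves

$$u=a\cos(\phi+k\,e\cdot z),\qquad v=a\cos(\phi'+k\,e'\cdot z).$$

Recurrence depends only on the phases, and its boundary has probability zero. For a fixed orthogonal matrix $g$, the direction $g^Te'$ is independent of $(\phi,\phi',e)$, and its angle $\vartheta$ has density at most $1/4$. We bound the probabilities of closed events in this model, which bounds the upper limits.

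For (ii), suppose that $|u-v\circ g|\le\eta$ on $B(0,\rho)$. The difference $F=u-v\circ g$ solves $\nabla^2F+k^2F=0$. The interior gradient estimate for this equation gives $|\nabla F|\le C\eta$ on $B(0,\rho/2)$.

Whatever $\phi$ is, this smaller ball contains a point where $|\nabla u|\ge c$, with $c=c(a,k,\rho)>0$. The gradient of $u$ is parallel to $e$, and that of $v\circ g$ is parallel to $g^Te'$. So the sine of the angle between these directions is at most $C\eta/c$ in modulus. This has probability $O(\eta)$. Summing over the $K$ matrices proves (ii).

For (iii), every block in (3) contains one of the offsets $(\pm1,0)$. With $g=M$, condition (3) therefore requires

$$|a\cos(\phi'\pm k\cos\vartheta)-u(\pm1,0)|\le\epsilon$$

for one choice of sign. Given $(\phi,\phi',e)$, this confines $\cos\vartheta$ to a bounded number of intervals of length $O(\epsilon^{1/2})$. Hence it confines $\vartheta$ to a set of measure $O(\epsilon^{1/4})$. Summing over the signs and the at most eight mappings proves (iii). ∎
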